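\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sym}{S_\infty}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title[Orbits of CLI groups with many invariant measures]
{Orbits of CLI groups admitting\\ many invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider invariant probability measures for transitive actions of Polish groups. Such a measure is unique when the group is locally compact. We show that uniqueness, and with it the Farrell--Varadarajan ergodic decomposition theorem, fails for groups with a complete left-invariant metric (CLI groups). In fact, every metrizable Choquet simplex is the simplex of invariant measures of a transitive action of an amenable CLI group on the Cantor set. In the hierarchy of $\alpha$-balanced groups, uniqueness holds precisely for $\alpha\le 2$; it also holds for nilpotent and for metabelian groups. The main tool is that every $\sigma$-compact subset of a Polish group lies in a Polishable CLI subgroup.
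\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Polish group is said to exhibit the \emph{Kolmogorov effect} when one of its transitive actions preserves more than one probability measure. The name refers to an example of Kolmogorov, published by Fomin \cite{Fomin}. The group $\sym$ of all permutations of $\N$ acts transitively on the infinite, co-infinite subsets of $\N$, and this one orbit carries every nondegenerate Bernoulli measure. Vershik \cite{Vershik} surveyed the effect, stressing that it is impossible for locally compact groups and common beyond them. In this paper we determine whether it can occur for groups that have a compatible complete left-invariant metric, known as \emph{CLI} groups.

The CLI groups include the locally compact groups, the solvable groups, and the \emph{TSI} groups, which are those with a compatible two-sided invariant metric. They do not include $\sym$. In descriptive set theory they are the usual setting for extending theorems about orbits beyond the locally compact case: Becker \cite{Becker} proved both the Glimm--Effros dichotomy and the topological Vaught conjecture for them. The earlier instances of the Kolmogorov effect that we know of, such as those of Petrov and Vershik \cite{PV}, all come from groups that are not CLI.

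One is thus led to ask whether the uniqueness of invariant measures also extends to CLI groups. This is a case of the general problem of delimiting the Kolmogorov effect, although we do not know of a place where it is posed explicitly. We show that the answer is no, and we find the exact level of complexity at which uniqueness breaks down.

\subsection{Background and main results}

Throughout, an \emph{invariant measure} is an invariant Borel probability measure, and a \emph{homogeneous space} of a Polish group is a Polish space on which the group acts continuously and transitively.

Allison and Panagiotopoulos \cite{AP} stratified the CLI groups into the increasing classes of \emph{$\alpha$-balanced} groups, for $\alpha<\omega_1$. The $2$-balanced groups are the TSI groups, and every locally compact group is $3$-balanced. Our main result is that the Kolmogorov effect already occurs at the level that contains the locally compact groups.

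\begin{theorem}\label{main}
There are CLI Polish groups that exhibit the Kolmogorov effect. More precisely:
\begin{itemize}
\item[(a)] The group
\[
\Bigl\{\sigma\in\sym : \lim_{n\to\infty}\frac{\log\sigma(n)}{\log n}=1\Bigr\}
\]
has a CLI, $3$-balanced Polish group topology, and one of its homogeneous spaces admits continuum-many ergodic invariant measures.
\item[(b)] For every nonempty metrizable Choquet simplex $\Delta$, some amenable, CLI, $3$-balanced Polish group acts continuously and transitively on the Cantor set so that the set of invariant measures is affinely homeomorphic to $\Delta$.
\item[(c)] Some connected, CLI, $3$-balanced Polish group has a homogeneous space that admits continuum-many mutually singular invariant measures.
\end{itemize}
\end{theorem}

Parts (b) and (c) rest on a fact about arbitrary Polish groups. A subgroup of a Polish group is \emph{Polishable} when it carries a Polish group topology that makes the inclusion map continuous. Topological properties of such a subgroup always refer to this topology.

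\begin{theorem}\label{envelope}
Let $G$ be a Polish group, let $\Gamma$ be a countable dense subgroup of $G$, and let $K_1,K_2,\ldots$ be compact subsets of $G$. Then $G$ has a CLI, $3$-balanced Polishable subgroup that contains $\Gamma$ as a dense subgroup and contains each $K_i$ as a compact subset.
\end{theorem}

Because measures are carried by $\sigma$-compact sets, it follows that \emph{every} Polish group exhibiting the Kolmogorov effect has a CLI Polishable subgroup exhibiting it (Proposition~\ref{transfer}). In the other direction we prove the following.

\begin{theorem}\label{positive}
Let $G$ be a Polish group that is TSI, nilpotent, or metabelian. Then every homogeneous space of $G$ admits at most one invariant measure.
\end{theorem}

The TSI case is a classical argument about isometric actions. We include it because it shows that ``$3$-balanced'' cannot be improved to ``$2$-balanced'' in either Theorem~\ref{main} or Theorem~\ref{envelope}.

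\subsection{Further motivation}

The Kolmogorov effect is an obstruction to ergodic decomposition. For a Borel action of a locally compact Polish group with an invariant measure, the theorem of Farrell \cite{Farrell} and Varadarajan \cite{Var} provides a Borel map $x\mapsto e_x$, constant on orbits, such that each ergodic invariant measure $\mu$ is concentrated on $\{x:e_x=\mu\}$. No such map exists when two ergodic measures share an orbit. Their average then gives measure $0$ or $1$ to every invariant Borel set without being ergodic. For discussions of this distinction, see Bufetov \cite{Bufetov} and Grigorchuk and de la Harpe \cite{GH}. By Theorem~\ref{main}, both phenomena occur for CLI groups.

One might also suspect that the effect can always be traced to a copy of $\sym$ inside the acting group. This is not so. The CLI property passes to closed subgroups and to quotients \cite[\S2.2]{Gao}, and hence no closed subgroup of a group in Theorem~\ref{main} has $\sym$ as a quotient.

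Theorem~\ref{envelope} has uses that do not involve measures. For instance, it implies that every homogeneous compact metrizable space, such as the pseudo-arc or the Hilbert cube, is a homogeneous space of a CLI group (Corollary~\ref{compacta}).

We do not characterize the groups that exhibit the Kolmogorov effect. In particular, we do not know whether Theorem~\ref{positive} holds for all solvable Polish groups.

\section{Preliminaries}

We write $\N=\{1,2,\ldots\}$. For a Polish space $X$, we write $P(X)$ for the Polish space of Borel probability measures on $X$, with the weak topology. Background on Polish groups can be found in \cite{BK} and \cite{Gao}, and the standard probabilistic results that we use are in \cite{Kallenberg}.

\subsection{Homogeneous spaces and ergodic measures}\label{sec-hom}

Let a Polish group $G$ act continuously on a Polish space $X$, and let $x\in X$ have stabilizer $H$. The orbit $Gx$ is Borel, and the natural map $G/H\to Gx$ is a Borel isomorphism. We may therefore identify the invariant measures concentrated on $Gx$ with the invariant measures on the homogeneous space $G/H$. When the action is transitive, the map $g\mapsto gx$ is open by Effros's theorem \cite{Effros}, and so $X$ is homeomorphic to $G/H$.

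\begin{definition}
An invariant measure $\mu$ on $X$ is \textbf{ergodic} when $\mu(B)\in\{0,1\}$ for every Borel set $B$ such that $\mu(B\mathbin{\triangle}gB)=0$ for all $g\in G$.
\end{definition}

By dominated convergence, the map $g\mapsto g\mu$ is continuous for each $\mu\in P(X)$, and the representation of $G$ on $L^2(\mu)$ is continuous when $\mu$ is invariant. Consequently, a dense subgroup of $G$ has the same invariant measures as $G$, and the same ergodic ones.

We will need to lift compact sets from a homogeneous space to the group. The next lemma is an instance of a well-known property of open maps.

\begin{lemma}\label{lift}
Let $X$ be a homogeneous space of $G$, let $x_0\in X$, and let $C\subseteq X$ be compact. Then $C\subseteq Kx_0$ for some compact $K\subseteq G$.
\end{lemma}

\begin{proof}
Fix a compatible complete metric on $G$, and write $B(F,r)$ for the open $r$-neighborhood of $F$. Since $g\mapsto gx_0$ is open and $C$ is compact, we can choose finite sets $F_n\subseteq G$ recursively so that
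\[
C\subseteq B(F_n,2^{-n})\,x_0
\qquad\text{and}\qquad
F_{n+1}\subseteq B(F_n,2^{-n}).
\]
The closure $K$ of $\bigcup_nF_n$ is totally bounded, hence compact. Given $x\in C$, choose $g_n\in B(F_n,2^{-n})$ with $g_nx_0=x$. A subsequence of $(g_n)$ converges to some $g\in K$, and $gx_0=x$.
\end{proof}

\subsection{Balanced groups}

Only one level of the hierarchy of \cite{AP} needs to be defined here. In the following, ``neighborhood'' means open neighborhood of the identity.

\begin{definition}[{\cite[\S2]{AP}}]
A Polish group $G$ is \textbf{$3$-balanced} when for every neighborhood $V$ there is a neighborhood $W$ with the following property: for each $g\in G$ there is a neighborhood $W'$ such that
\[
uW'u^{-1}\subseteq V\qquad\text{for all } u\in gWg^{-1}.
\]
\end{definition}

It is immediate that closed subgroups of $3$-balanced groups are $3$-balanced, and that closed subgroups of CLI groups are CLI. Every $3$-balanced group is CLI by \cite[Theorem~1.2]{AP}, but for our groups we will exhibit a complete metric directly.

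\subsection{Heights and Polishable subgroups}

Let a Polish group $G$ act continuously on a locally compact Polish space $\Omega$. Write $C_0(\Omega)$ for the separable Banach space of continuous real functions on $\Omega$ that vanish at infinity.

\begin{definition}
A \textbf{height} is a continuous function $\ell\colon\Omega\to[0,\infty)$ such that $\{\ell\le t\}$ is compact for every $t$. Given a height $\ell$ and $g\in G$, define
\[
\varphi_g(\omega):=\ell(g\omega)-\ell(\omega)
\qquad\text{and}\qquad
|g|:=\sup_{\omega\in\Omega}|\varphi_g(\omega)|\in[0,\infty].
\]
The height is \textbf{controlling} when $B_R:=\{g\in G:|g|\le R\}$ is compact for every $R<\infty$. Finally, let
\[
G_\ell:=\{g\in G:\varphi_g\in C_0(\Omega)\},
\]
with the topology induced by the map $g\mapsto(g,\varphi_g)\in G\times C_0(\Omega)$.
\end{definition}

Conditions of this kind are familiar from other settings. The requirement $\varphi_g\in C_0(\Omega)$ is the slow oscillation condition of coarse geometry \cite{Roe}. Gardiner and Sullivan \cite{GS} obtain a topological group of circle homeomorphisms by requiring distortion to vanish asymptotically, and groups of permutations of bounded displacement appear in Bergman and Shelah \cite{BS}.

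Directly from the definition, we have
\begin{equation}\label{cocycle}
\varphi_{gh}=\varphi_g\circ h+\varphi_h
\qquad\text{and}\qquad
\varphi_{g^{-1}}=-\varphi_g\circ g^{-1}.
\end{equation}
Hence $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$, and $|gh^{-1}|=\|\varphi_g-\varphi_h\|_\infty$. Each $B_R$ is closed in $G$ and symmetric.

\begin{lemma}\label{polish}
For every height $\ell$, the set $G_\ell$ is a Polish group in the above topology. In particular, it is a Polishable subgroup of $G$.
\end{lemma}

\begin{proof}
If $g_n\to g$ in $G$, then $\varphi_{g_n}\to\varphi_g$ pointwise. So the image of $G_\ell$ in $G\times C_0(\Omega)$ is closed, and the topology is Polish.

By \eqref{cocycle}, it remains to see that $(f,h)\mapsto f\circ h$ is continuous on $C_0(\Omega)\times G$. As each $h$ acts isometrically, it suffices to show that $f\circ h_n\to f\circ h$ uniformly when $f$ has compact support and $h_n\to h$. Otherwise, after passing to a subsequence, there are $\eps>0$ and points $\omega_n$ with $|f(h_n\omega_n)-f(h\omega_n)|\ge\eps$. For each $n$, one of $h_n\omega_n$ and $h\omega_n$ lies in the support of $f$. Applying $h_n^{-1}$ or $h^{-1}$, we see that $(\omega_n)$ has a convergent subsequence. Along it, $h_n\omega_n$ and $h\omega_n$ have the same limit, a contradiction.
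\end{proof}

\subsection{Locally finite groups acting on the Cantor set}

The simplices in Theorem~\ref{main}(b) will come from Bratteli diagrams.

\begin{definition}
A group $\Gamma$ of homeomorphisms of the Cantor set is \textbf{locally minimal} when for every clopen set $V$, every $z\in V$, and every nonempty open $W\subseteq V$, there is some $\tau\in\Gamma$ that is the identity outside $V$ and satisfies $\tau z\in W$.
\end{definition}

\begin{proposition}\label{bratteli}
For every nonempty metrizable Choquet simplex $\Delta$, there is a countable, locally finite, locally minimal group $\Gamma$ of homeomorphisms of the Cantor set whose set of invariant measures is affinely homeomorphic to $\Delta$.
\end{proposition}

\begin{proof}
By Downarowicz \cite{Dow}, some minimal homeomorphism of the Cantor set has $\Delta$ as its simplex of invariant measures. By Herman, Putnam, and Skau \cite{HPS}, it is conjugate to the Vershik map on the path space of a simple Bratteli diagram. In this model every tail equivalence class is dense, and the invariant measures are those that give equal mass to any two cylinders whose defining paths end at the same vertex.

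Let $\Gamma_n$ be the finite group of homeomorphisms that permute the initial paths of length $n$, preserving their terminal vertices, and leave all later edges unchanged. Then $\Gamma:=\bigcup_n\Gamma_n$ is locally finite and has these same invariant measures. Given $V$, $z$, and $W$, choose $z'\in W$ tail equivalent to $z$. For large $n$, the paths $z$ and $z'$ agree beyond level $n$ and their cylinders of length $n$ lie in $V$. Let $\tau\in\Gamma_n$ exchange these two cylinders.
\end{proof}

\section{The number of invariant measures on an orbit}

This section contains the proofs of our three theorems. We treat uniqueness first, then construct CLI subgroups, and finally use them to prove Theorem~\ref{main}.

\subsection{At most one invariant measure}

Say that a Polish group has the \textbf{uniqueness property} when each of its homogeneous spaces admits at most one invariant measure. Compact groups have this property, as one sees by averaging over Haar measure, and the TSI case reduces to the compact one.

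\begin{lemma}\label{tsi}
Every TSI Polish group has the uniqueness property. In particular, so does every abelian Polish group.
\end{lemma}

\begin{proof}
Let $d$ be a compatible two-sided invariant metric on $G$, and let $X=G/H$. The formula $\inf_{h\in H}d(g,g'h)$ defines a compatible $G$-invariant metric on $X$. Suppose $X$ admits an invariant measure. All open balls of a given radius then have the same measure, which is positive by separability. Hence $X$ is totally bounded, and its completion $Y$ is compact.

The closure $K$ of the image of $G$ in the isometry group of $Y$ is compact. It has a dense orbit, so it is transitive on $Y$. Every $G$-invariant measure on $X$ is a $K$-invariant measure on $Y$, and there is only one of these.
\end{proof}

Next we show that the uniqueness property survives two kinds of extension. Averaging over an increasing chain of compact groups is a method of Vershik; see \cite{Bufetov}. What matters here is that the averages commute with the action of the whole group.

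\begin{lemma}\label{extension}
Let $N$ be a closed normal subgroup of a Polish group $G$, and suppose that $G/N$ has the uniqueness property. Suppose also that either
\begin{itemize}
\item[(i)] $N$ is central, or
\item[(ii)] $N$ is the closure of the union of an increasing sequence of compact normal subgroups $N_n$ of $G$.
\end{itemize}
Then $G$ has the uniqueness property.
\end{lemma}

\begin{proof}
In case (i), let $D$ be a countable dense subgroup of $N$, and let $\lambda_n$ be the uniform measures on a F{\o}lner sequence of the abelian group $D$. In case (ii), let $D$ be a countable dense subgroup of $\bigcup_nN_n$, and let $\lambda_n$ be the Haar probability measure of $N_n$. In both cases each $\lambda_n$ is invariant under conjugation by $G$, and $\|\delta_d*\lambda_n-\lambda_n\|\to0$ in total variation for each $d\in D$.

Let $\mu_0,\mu_1$ be invariant measures on $X=G/H$, and let $\mu:=\frac12(\mu_0+\mu_1)$. For $x\in X$, let $\beta_n(x)\in P(X)$ be the image of $\lambda_n$ under $g\mapsto gx$. Invariance under conjugation gives
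\begin{equation}\label{equivariant}
\beta_n(gx)=g\beta_n(x)\qquad\text{for all } g\in G \text{ and } x\in X.
\end{equation}

Consider the contractions $f\mapsto\int f\circ g\,d\lambda_n(g)$ of $L^2(\mu)$. They fix every $D$-invariant vector, since such a vector is $N$-invariant. They tend to zero on each vector $f\circ d-f$ with $d\in D$. Hence they converge strongly to the conditional expectation onto the $\sigma$-algebra of $D$-invariant Borel sets. Apply this to a countable family of bounded continuous functions that determines convergence in $P(X)$. After passing to a subsequence, we find that for $\mu$-almost every $x$, the measures $\beta_n(x)$ converge to the conditional measure of $\mu$ at $x$ given this $\sigma$-algebra.

By \eqref{equivariant} and transitivity, the limit $\beta(x):=\lim_n\beta_n(x)$ therefore exists in $P(X)$ for \emph{every} $x$, and $\beta$ is equivariant. Each $\beta(x)$ is $D$-invariant, hence $N$-invariant. So the stabilizer $H'$ of the measure $\beta(H)$ is a closed subgroup containing $H$ and $N$. We have $\beta=\beta'\circ\pi$, where $\pi\colon G/H\to G/H'$ is the projection and $\beta'(gH'):=g\beta(H)$.

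Invariance gives $\mu_i=\int\beta_n\,d\mu_i$ for every $n$. In the limit we obtain
\[
\mu_i=\int\beta\,d\mu_i=\int\beta'\,d(\pi_*\mu_i).
\]
But $G/H'$ is a homogeneous space of $G/N$, and so $\pi_*\mu_0=\pi_*\mu_1$. Hence $\mu_0=\mu_1$.
\end{proof}

For a metabelian group, the invariant measure itself supplies the compact normal subgroups needed in (ii).

\begin{lemma}\label{dense-case}
Let $A$ be a closed abelian normal subgroup of a Polish group $G$, with $G/A$ abelian. Let $H$ be a closed subgroup such that $AH$ is dense in $G$. Then $G/H$ admits at most one invariant measure.
\end{lemma}

\begin{proof}
By density, a closed subgroup that is normalized by both $A$ and $H$ is normal in $G$. In particular $A\cap H$ is normal, and so it acts trivially on $G/H$. Passing to the quotient, we may assume that $A\cap H$ is trivial. Then $H$ embeds in $G/A$, and so $H$ is abelian.

Suppose that $\mu$ is an invariant measure on $G/H$. For $h\in H$, define
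\[
\theta_h(a):=hah^{-1}a^{-1}\quad(a\in A)
\qquad\text{and}\qquad
c_h(gH):=hgh^{-1}g^{-1}\quad(g\in G).
\]
Then $\theta_h$ is an endomorphism of $A$. Because $H$ is abelian, $c_h$ is a well-defined continuous map $G/H\to A$. For $a\in A$ we have
\[
c_h(agH)=(hah^{-1})\,c_h(gH)\,a^{-1}=\theta_h(a)\,c_h(gH).
\]
Thus the probability measure $\rho:=(c_h)_*\mu$ on $A$ is invariant under translation by $\theta_h(A)$. Choose a compact $C\subseteq A$ with $\rho(C)>\frac12$. Every $b\in\theta_h(A)$ satisfies $bC\cap C\ne\emptyset$, so $\theta_h(A)\subseteq CC^{-1}$. Hence the closure $M_h$ of $\theta_h(A)$ is a compact subgroup of $A$. It is normalized by $A$, and also by the abelian group $H$, so it is normal in $G$.

Let $h_1,h_2,\ldots$ be dense in $H$, let $N_n:=M_{h_1}\cdots M_{h_n}$, and let $N$ be the closure of $\bigcup_nN_n$. In $G/N$, the images of $A$ and $H$ are abelian, commute with each other, and generate a dense subgroup. So $G/N$ is abelian, and the result follows from Lemmas~\ref{tsi} and~\ref{extension}(ii).
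\end{proof}

These three lemmas yield our uniqueness theorem.

\begin{proof}[Proof of Theorem~\ref{positive}]
The TSI case is Lemma~\ref{tsi}. The nilpotent case follows from Lemma~\ref{extension}(i), by induction on the nilpotency class.

Now let $G$ be metabelian, and let $\mu_0,\mu_1$ be invariant measures on $G/H$. Let $A$ be the closure of the commutator subgroup, and let $G_1$ be the closure of $AH$. Then $A$ is abelian, $G_1$ is normal, and $G/G_1$ is abelian. By Lemma~\ref{tsi}, the measures $\mu_0$ and $\mu_1$ project to the same measure $m$ on $G/G_1$. Disintegrate them as $\mu_i=\int\mu_{i,z}\,dm(z)$.

The group $G_1$ acts trivially on $G/G_1$. By uniqueness of disintegration, almost every $\mu_{i,z}$ is invariant under a countable dense subgroup of $G_1$, and hence under $G_1$. The fiber over $z=gG_1$ is a homogeneous space of $G_1$ with stabilizer $gHg^{-1}$, and $A\,gHg^{-1}=g(AH)g^{-1}$ is dense in $G_1$. By Lemma~\ref{dense-case}, we have $\mu_{0,z}=\mu_{1,z}$ for almost every $z$. So $\mu_0=\mu_1$.
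\end{proof}

\subsection{CLI subgroups containing prescribed compact sets}

We now turn to the groups $G_\ell$. For a locally compact group, the $3$-balanced condition follows from the compactness of a neighborhood of the identity \cite[\S2]{AP}. When $\ell$ is controlling, a neighborhood in $G_\ell$ is only relatively compact in $G$. This is enough on compact parts of $\Omega$, and near infinity we use the decay of $\varphi_g$ instead.

\begin{proposition}\label{cli}
If $\ell$ is a controlling height, then $G_\ell$ is CLI and $3$-balanced.
\end{proposition}

\begin{proof}
Let $d$ be a compatible right-invariant metric on $G$. Then
\[
d_\ell(g,h):=d(g,h)+|gh^{-1}|=d(g,h)+\|\varphi_g-\varphi_h\|_\infty
\]
is a compatible right-invariant metric on $G_\ell$. Let $(g_n)$ be $d_\ell$-Cauchy. It lies in some compact set $B_R$ and is $d$-Cauchy, so it converges in $G$ to some $g$. The functions $\varphi_{g_n}$ converge in $C_0(\Omega)$, necessarily to $\varphi_g$. Hence $g\in G_\ell$ and $g_n\to g$ in $G_\ell$. So $d_\ell$ is complete, and $(g,h)\mapsto d_\ell(g^{-1},h^{-1})$ is a compatible complete left-invariant metric.

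The sets
\[
V(O,\eps):=\{g\in O\cap G_\ell:|g|<\eps\},
\]
where $\eps\in(0,1)$ and $O$ is an open neighborhood of $1$ in $G$, form a neighborhood basis at the identity of $G_\ell$. Given $V=V(O,\eps)$, let $\delta:=\eps/8$ and $W:=V(G,\delta)$. Fix $g\in G_\ell$ and let $R:=2|g|+1$, so that $gWg^{-1}\subseteq B_R$. Choose $t$ such that $|\varphi_g|<\delta$ on $\{\ell\ge t\}$.

Let $u=gwg^{-1}$ with $w\in W$. For $\omega\in\Omega$ and $\omega':=g^{-1}\omega$, we have
\[
\varphi_u(\omega)=\varphi_g(w\omega')+\varphi_w(\omega')-\varphi_g(\omega').
\]
If $\ell(\omega)\ge t+R$, then both $\omega'$ and $w\omega'$ have height at least $t$. Therefore
\begin{equation}\label{tail}
|\varphi_u(\omega)|<3\delta\qquad\text{whenever } u\in gWg^{-1} \text{ and } \ell(\omega)\ge t+R.
\end{equation}
For $u\in gWg^{-1}$ and $v\in W$, we have
\begin{equation}\label{conjugate}
\varphi_{uvu^{-1}}(u\omega)=\ell(uv\omega)-\ell(u\omega)=\varphi_u(v\omega)+\varphi_v(\omega)-\varphi_u(\omega).
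\end{equation}
By \eqref{tail}, this has absolute value less than $7\delta$ when $\omega$ lies outside the compact set $C:=\{\ell\le t+R+1\}$.

The function $(u,v,\omega)\mapsto\ell(uv\omega)-\ell(u\omega)$ is continuous on $B_R\times G\times C$ and vanishes when $v=1$. As $B_R$ and $C$ are compact, there is an open neighborhood $O'$ of $1$ in $G$ such that
\[
|\ell(uv\omega)-\ell(u\omega)|<7\delta
\qquad\text{and}\qquad
uvu^{-1}\in O
\]
for all $u\in B_R$, $v\in O'$, and $\omega\in C$. Let $W':=V(O',\delta)$. For $u\in gWg^{-1}$ and $v\in W'$, we have now bounded \eqref{conjugate} at every $\omega$, so $|uvu^{-1}|\le7\delta<\eps$. Hence $uW'u^{-1}\subseteq V$.
\end{proof}

To make $G_\ell$ contain given compact sets, we choose a height that grows very slowly.

\begin{lemma}\label{slow}
Let $G$ act continuously on a locally compact Polish space $\Omega$, and let $K_1\subseteq K_2\subseteq\cdots$ be symmetric compact subsets of $G$ containing $1$. Then there is a height $\ell$ such that each $K_i$ is contained in $G_\ell$ and inherits the same topology from $G_\ell$ as from $G$.
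\end{lemma}

\begin{proof}
Choose compact sets $\Omega_1,\Omega_2,\ldots$ covering $\Omega$ such that $K_n\Omega_n$ lies in the interior of $\Omega_{n+1}$. Choose continuous functions $f_n\colon\Omega\to[0,1]$ that equal $0$ on $\Omega_n$ and $1$ outside $\Omega_{n+1}$. The sum $r:=\sum_nf_n$ is locally finite, and $n-1\le r\le n$ on $\Omega_{n+1}\setminus\Omega_n$. Hence $\ell:=\log(1+r)$ is a height.

Let $g\in K_i$ and $\omega\in\Omega_{n+1}\setminus\Omega_n$, where $n>i$. Then $g\omega\in\Omega_{n+2}$. Also $g\omega\notin\Omega_{n-1}$, because $g^{-1}\Omega_{n-1}\subseteq\Omega_n$. So both $r(\omega)$ and $r(g\omega)$ lie in $[n-2,n+1]$, and
\[
|\varphi_g(\omega)|\le\log\frac{n+2}{n-1}.
\]
Thus $\varphi_g$ vanishes at infinity, uniformly over $g\in K_i$. The restriction of $\varphi_g$ to each $\Omega_n$ depends continuously on $g$ in the supremum norm. It follows that $g\mapsto\varphi_g$ is a continuous map from $K_i$ to $C_0(\Omega)$, as required.
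\end{proof}

It remains to find an action for which the heights are controlling.

\begin{lemma}\label{pairs}
Let $(Q,d)$ be a compact metric space, and let $G$ be a closed subgroup of $\Homeo(Q)$, acting diagonally on $\Omega:=\{(x,y)\in Q^2:x\ne y\}$. Then every height on $\Omega$ is controlling.
\end{lemma}

\begin{proof}
Fix $R$ and $\eps>0$. The height $\ell$ is bounded by some $M$ on the compact set $\{(x,y):d(x,y)\ge\eps\}$. On the compact set $\{\ell\le M+R\}$, the distance $d(x,y)$ is at least some $\delta>0$. If $g\in B_R$ and $d(gx,gy)\ge\eps$, then $\ell(x,y)\le M+R$, and so $d(x,y)\ge\delta$. Hence $B_R$ is equicontinuous.

Since $B_R$ is symmetric, the Arzel\`a--Ascoli theorem shows that every sequence in $B_R$ has a subsequence $(g_n)$ along which both $g_n$ and $g_n^{-1}$ converge uniformly. The two limits are mutually inverse, so $(g_n)$ converges in $\Homeo(Q)$. The limit lies in the closed set $B_R$.
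\end{proof}

Combining these results gives the subgroups that we want.

\begin{proof}[Proof of Theorem~\ref{envelope}]
We first enlarge the sets $K_i$, which we may assume to be nonempty. Fix a compatible metric on $G$. For each $n$, add to $K_i$ a finite subset of $\Gamma$ within Hausdorff distance $1/n$ of the original $K_i$. The resulting set is compact, and its intersection with $\Gamma$ is dense in it. By taking finite unions, adding finitely many elements of $\Gamma$ at each stage, and closing under inverses, we may further assume that the $K_i$ are increasing, are symmetric, contain $1$, and cover $\Gamma$.

By Uspenskij \cite{Usp}, every Polish group is isomorphic to a closed subgroup of $\Homeo(Q)$, where $Q$ is the Hilbert cube. Let $G$ act on the space $\Omega$ of Lemma~\ref{pairs}, and let $\ell$ be the height given by Lemma~\ref{slow}. By Lemma~\ref{pairs} and Proposition~\ref{cli}, the Polishable subgroup $G_\ell$ is CLI and $3$-balanced. So is the closure $L$ of $\Gamma$ in $G_\ell$. The two topologies agree on each $K_i$, and $\Gamma\cap K_i$ is dense in $K_i$. Hence $K_i$ is a compact subset of $L$.
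\end{proof}

Applying Lemma~\ref{lift} to the whole of a compact space $X$, with $G=\Homeo(X)$, we obtain the following.

\begin{corollary}\label{compacta}
Let $X$ be a compact metrizable space on which $\Homeo(X)$ acts transitively. Then $X$ is a homogeneous space of a CLI, $3$-balanced Polish group.
\end{corollary}

\subsection{Many invariant measures}

We begin by showing that any instance of the Kolmogorov effect descends to a CLI subgroup.

\begin{proposition}\label{transfer}
Let $X$ be a homogeneous space of a Polish group $G$, and let $\mathcal{F}\subseteq P(X)$ be a $\sigma$-compact set of invariant measures. Then $G$ has a dense, CLI, $3$-balanced Polishable subgroup $L$ such that all measures in $\mathcal{F}$ are concentrated on a single $L$-orbit. Those that are ergodic for $G$ are ergodic for $L$.
\end{proposition}

\begin{proof}
Compact subsets of $P(X)$ are uniformly tight, by Prokhorov's theorem. So there are compact sets $C_i\subseteq X$ whose union has full measure for every member of $\mathcal{F}$. Fix $x_0\in X$. By Lemma~\ref{lift}, there are compact sets $K_i\subseteq G$ with $C_i\subseteq K_ix_0$. Apply Theorem~\ref{envelope} to these sets and any countable dense subgroup. The resulting subgroup $L$ satisfies $\bigcup_iC_i\subseteq Lx_0$. It is dense in $G$, and so ergodicity is preserved, as noted in \S\ref{sec-hom}.
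\end{proof}

If Theorem~\ref{envelope} could provide a TSI subgroup, then this argument applied to Kolmogorov's example would contradict Lemma~\ref{tsi}. So that theorem is sharp, as claimed in the introduction.

Proposition~\ref{transfer} applies to many isomorphism classes of countable structures. Recall that a structure has \emph{trivial definable closure} when the automorphisms fixing a finite set pointwise have no other common fixed point. It is \emph{highly homogeneous} when its automorphism group is transitive on $k$-element sets for every $k$.

\begin{corollary}
Let $\mathcal{M}$ be a structure on $\N$ in a countable language. Suppose that $\mathcal{M}$ has trivial definable closure and is not highly homogeneous. Then some CLI, $3$-balanced Polishable subgroup of $\sym$ has an orbit, consisting of copies of $\mathcal{M}$, that admits continuum-many ergodic invariant measures.
\end{corollary}

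\begin{proof}
Ackerman, Freer, Kwiatkowska, and Patel \cite[Theorem~1.1]{AFKP} showed that under these hypotheses the $\sym$-orbit of $\mathcal{M}$ admits continuum-many ergodic invariant measures. View this orbit as a homogeneous space $X$. These measures are the ergodic invariant measures of a countable dense subgroup, so they form a Borel subset of $P(X)$ \cite{Var}. This subset contains a Cantor set, to which we apply Proposition~\ref{transfer}.
\end{proof}

Two transitivity statements are still needed. The first is a back-and-forth argument of a type that is standard in Cantor dynamics; compare \cite{GW} and \cite{Akin}.

\begin{lemma}\label{cantor}
Let $\Gamma$ be a locally minimal group of homeomorphisms of the Cantor set $X$. Then the closure of $\Gamma$ in $\Homeo(X)$ acts transitively on $X$.
\end{lemma}

\begin{proof}
Fix $x,y\in X$ and a compatible metric of diameter at most $1$. We construct elements $g_k\in\Gamma$ and clopen sets $V_k$, for $k\ge0$, such that
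\begin{itemize}
\item $V_k$ contains both $g_kx$ and $y$;
\item $V_k$ and $g_k^{-1}V_k$ have diameter at most $2^{-k}$; and
\item $g_{k+1}g_k^{-1}$ is the identity outside $V_k$.
\end{itemize}
Start with $g_0:=1$ and $V_0:=X$. Given $g_k$ and $V_k$, choose clopen sets $U\ni x$ and $V\ni y$ of diameter at most $2^{-k-1}$, with $V\subseteq V_k$. By local minimality, some $\tau\in\Gamma$ is the identity outside $V_k$ and satisfies $\tau g_kx\in V$. Then $V\cap\tau g_kU$ is nonempty and open, so some $\tau'\in\Gamma$ is the identity outside $V$ and satisfies $\tau'y\in\tau g_kU$. The three conditions hold for
\[
g_{k+1}:=(\tau')^{-1}\tau g_k
\qquad\text{and}\qquad
V_{k+1}:=V\cap g_{k+1}U.
\]

The uniform distance between $g_k$ and $g_{k+1}$ is at most $2^{-k}$, and so is the uniform distance between their inverses. Hence $(g_k)$ converges to some $g\in\Homeo(X)$, and $gx=y$.
\end{proof}

The second concerns configurations of points. Let $\mathcal{H}$ be the Polish group of volume-preserving homeomorphisms of $\R^3$, with the topology of locally uniform convergence of maps and their inverses. Let $\mathcal{X}$ be the set of infinite, locally finite subsets of $\R^3$. Viewed as counting measures, these form a $G_\delta$ set in the space of Radon measures with the vague topology. Thus $\mathcal{X}$ is a Polish space, and $\mathcal{H}$ acts continuously on it. Let $\mathcal{P}$ be the Polish group of continuous paths $p\colon[0,1]\to\mathcal{H}$ with $p(0)=1$, under pointwise multiplication. It acts continuously on $\mathcal{X}$ through the endpoint $p(1)$.

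\begin{lemma}\label{configurations}
The group $\mathcal{P}$ acts transitively on $\mathcal{X}$.
\end{lemma}

\begin{proof}
First, let $U\subseteq\R^3$ be open and connected. Any point of $U$ can be moved to any sufficiently close point by a volume-preserving isotopy with compact support in $U$: rotate each sphere centered at their midpoint about a common axis, through an angle that depends on the radius and vanishes outside a small ball. By connectedness, such isotopies act transitively on $U$.

Now let $\xi=\{a_1,a_2,\ldots\}$ and $\eta=\{b_1,b_2,\ldots\}$ be in $\mathcal{X}$. Passing through a third configuration, we may assume that they are disjoint. Recursively choose a polygonal arc $\alpha_i$ from $a_i$ to $b_i$ inside
\[
\{z\in\R^3:\|z\|>\min(\|a_i\|,\|b_i\|)-1\},
\]
avoiding the earlier arcs and the other points of $\xi\cup\eta$. This is possible because a connected open subset of $\R^3$ remains connected when finitely many segments and a locally finite set are removed.

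The arcs form a disjoint, locally finite family. So they have bounded connected open neighborhoods $U_i$ that also form a disjoint, locally finite family. In each $U_i$, choose an isotopy as above that moves $a_i$ to $b_i$. Running all of them simultaneously gives a path $p\in\mathcal{P}$ with $p(1)\xi=\eta$.
\end{proof}

All the ingredients of the main theorem are now in place.

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Let $\sym$ act on $\Omega=\N$, and let $\ell(n):=\log\log(n+2)$. Each $n$ has only finitely many images and preimages under the closed set $B_R$, so $B_R$ is compact. Thus $\ell$ is a controlling height, and $L:=(\sym)_\ell$ is CLI and $3$-balanced by Proposition~\ref{cli}. We have $\varphi_\sigma(n)\to0$ if and only if $\log\sigma(n)/\log n\to1$, so $L$ is the group in the statement.

The group $L$ acts continuously on the space $2^\N$ of subsets of $\N$. Let $A\subseteq\N$ have asymptotic density $p\in(0,1)$. Write $a_k$ for the $k$th element of $A$, and $a_k'$ for the $k$th element of its complement, so that $a_k\sim k/p$ and $a_k'\sim k/(1-p)$. Define $\sigma\in\sym$ by
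\[
\sigma(2k):=a_k\qquad\text{and}\qquad\sigma(2k-1):=a_k'.
\]
The ratio $\sigma(n)/n$ is bounded away from $0$ and $\infty$, and so $\sigma\in L$. Hence $A$ lies in the $L$-orbit of the set of even numbers.

By the strong law of large numbers, the Bernoulli measure with any parameter $p\in(0,1)$ is concentrated on this one orbit. These measures are $L$-invariant. They are ergodic by the Hewitt--Savage law, since $L$ contains every finitely supported permutation.

\smallskip
(b) Let $\Gamma$ be the group given by Proposition~\ref{bratteli}, acting on the Cantor set $X$, and let $G$ be its closure in $\Homeo(X)$. By Lemmas~\ref{cantor} and~\ref{lift}, we have $X=Kx_0$ for some compact $K\subseteq G$ and some $x_0\in X$. By Theorem~\ref{envelope}, there is a CLI, $3$-balanced Polishable subgroup $L$ of $G$ that contains $K$ and in which $\Gamma$ is dense.

The action of $L$ on $X$ is continuous, and it is transitive because $K\subseteq L$. The group $L$ is amenable because it has a dense locally finite subgroup. By density, its invariant measures are exactly those of $\Gamma$, and these form a copy of $\Delta$.

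\smallskip
(c) For $t>0$, let $\Pi_t\in P(\mathcal{X})$ be the law of the Poisson process on $\R^3$ with constant intensity $t$. These measures are $\mathcal{H}$-invariant and depend continuously on $t$, so they form a $\sigma$-compact set. They are mutually singular by the law of large numbers.

Fix $\xi_0\in\mathcal{X}$. By Prokhorov's theorem and Lemmas~\ref{configurations} and~\ref{lift}, there are nonempty compact sets $\widetilde K_i\subseteq\mathcal{P}$ such that $\bigcup_i\widetilde K_i\xi_0$ has full measure for every $\Pi_t$. Each set
\[
K_i:=\{p(s):p\in\widetilde K_i,\ s\in[0,1]\}\subseteq\mathcal{H}
\]
is compact, is connected, and contains $1$. By Theorem~\ref{envelope}, there is a CLI, $3$-balanced Polishable subgroup $L$ of $\mathcal{H}$ in which every $K_i$ is compact. The topologies of $L$ and $\mathcal{H}$ then agree on $K_i$, so $K_i$ lies in the identity component $L^\circ$ of $L$.

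The closed subgroup $L^\circ$ is connected, CLI, and $3$-balanced. Every $\Pi_t$ is an invariant measure concentrated on the orbit $L^\circ\xi_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFKP}
N.~Ackerman, C.~Freer, A.~Kwiatkowska, and R.~Patel, \emph{A classification of orbits admitting a unique invariant measure}, Ann. Pure Appl. Logic \textbf{168} (2017), 19--36.

\bibitem{Akin}
E.~Akin, \emph{Good measures on Cantor space}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2681--2722.

\bibitem{AP}
S.~Allison and A.~Panagiotopoulos, \emph{The class and dynamics of $\alpha$-balanced Polish groups}, arXiv:2406.06082.

\bibitem{Becker}
H.~Becker, \emph{Polish group actions: dichotomies and generalized elementary embeddings}, J. Amer. Math. Soc. \textbf{11} (1998), 397--449.

\bibitem{BK}
H.~Becker and A.~S. Kechris, \emph{The descriptive set theory of Polish group actions}, Cambridge University Press, 1996.

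\bibitem{BS}
G.~M. Bergman and S.~Shelah, \emph{Closed subgroups of the infinite symmetric group}, Algebra Universalis \textbf{55} (2006), 137--173.

\bibitem{Bufetov}
A.~I. Bufetov, \emph{Ergodic decomposition for measures quasi-invariant under Borel actions of inductively compact groups}, arXiv:1105.0664.

\bibitem{Dow}
T.~Downarowicz, \emph{The Choquet simplex of invariant measures for minimal flows}, Israel J. Math. \textbf{74} (1991), 241--256.

\bibitem{Effros}
E.~G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. (2) \textbf{81} (1965), 38--55.

\bibitem{Farrell}
R.~H. Farrell, \emph{Representation of invariant measures}, Illinois J. Math. \textbf{6} (1962), 447--467.

\bibitem{Fomin}
S.~V. Fomin, \emph{On measures invariant under certain groups of transformations} (Russian), Izv. Akad. Nauk SSSR Ser. Mat. \textbf{14} (1950), 261--274.

\bibitem{Gao}
S.~Gao, \emph{Invariant descriptive set theory}, CRC Press, 2009.

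\bibitem{GS}
F.~P. Gardiner and D.~P. Sullivan, \emph{Symmetric structures on a closed curve}, Amer. J. Math. \textbf{114} (1992), 683--736.

\bibitem{GW}
E.~Glasner and B.~Weiss, \emph{Weak orbit equivalence of Cantor minimal systems}, Internat. J. Math. \textbf{6} (1995), 559--579.

\bibitem{GH}
R.~Grigorchuk and P.~de la Harpe, \emph{Amenability and ergodic properties of topological groups: from Bogolyubov onwards}, arXiv:1404.7030.

\bibitem{HPS}
R.~H. Herman, I.~F. Putnam, and C.~F. Skau, \emph{Ordered Bratteli diagrams, dimension groups and topological dynamics}, Internat. J. Math. \textbf{3} (1992), 827--864.

\bibitem{Kallenberg}
O.~Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.

\bibitem{PV}
F.~Petrov and A.~Vershik, \emph{Uncountable graphs and invariant measures on the set of universal countable graphs}, Random Structures Algorithms \textbf{37} (2010), 389--406.

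\bibitem{Roe}
J.~Roe, \emph{Lectures on coarse geometry}, American Mathematical Society, 2003.

\bibitem{Usp}
V.~V. Uspenskij, \emph{A universal topological group with a countable base}, Funct. Anal. Appl. \textbf{20} (1986), 160--161.

\bibitem{Var}
V.~S. Varadarajan, \emph{Groups of automorphisms of Borel spaces}, Trans. Amer. Math. Soc. \textbf{109} (1963), 191--220.

\bibitem{Vershik}
A.~M. Vershik, \emph{Kolmogorov's example (a survey of actions of infinite-dimensional groups with an invariant probability measure)}, Theory Probab. Appl. \textbf{48} (2004), 373--378.

\end{thebibliography}

\end{document}
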